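\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Pointwise Regularity of Core Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We study Thurston's core entropy $h(\theta)$ of quadratic polynomials as a function of the external angle $\theta$. We prove that the pointwise and local H\"older exponents of $h$ both equal
$$h(\theta)/\log 2$$
at every angle, as had been conjectured. We also show that the global modulus of continuity of $h$ has exact order $(\log\log(1/\delta))^2/\log(1/\delta)$, and that $h$ is asymptotically self-similar at strictly preperiodic angles.

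\section{Introduction and main results}

\subsection{Core Entropy}
A rational angle $\theta\in\T=\mathbb{R}/\mathbb{Z}$ determines, through the corresponding external ray of the Mandelbrot set, a postcritically finite polynomial $z^2+c$. This polynomial preserves a finite tree, its Hubbard tree. Thurston \cite{Th} defined the \emph{core entropy} $h(\theta)$ as the topological entropy of the polynomial on this tree. For real $c$ it is the entropy of a unimodal map, which was studied by Milnor and Thurston \cite{MT}. The number
$$\alpha(\theta)=h(\theta)/\log 2\in[0,1]$$
is the Hausdorff dimension of the set of biaccessible angles of the Julia set (see \cite{Th,BS,Jung}).

Thurston asked whether $h$ extends to a continuous function on $\T$. This was proved by Tiozzo \cite{Ti1} and by Dudko and Schleicher \cite{DS}. The purpose of this paper is to determine the regularity of the extension.

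\subsection{Thurston's Operator}\label{sec-op}
We use a combinatorial description of $h$. Write $\|x\|$ for the distance from $x$ to $0$ in $\T$. For $\theta\in(0,1)$, the two \emph{division points} $\theta/2$ and $(\theta+1)/2$ split $\T$ into the halves
$$C_0=\Big[\frac{\theta-1}{2},\frac\theta2\Big)\ni0,\qquad C_1=\Big[\frac\theta2,\frac{\theta+1}2\Big)\ni\theta .$$
Doubling is injective on each half. Two points are \emph{$\theta$-separated} if they lie in different halves.

\begin{definition}
For a bounded symmetric function $f$ on $\T^2$, let
$$T_\theta f(x,y)=\begin{cases}f(2x,\theta)+f(\theta,2y)&\text{if $x,y$ are $\theta$-separated,}\\ f(2x,2y)&\text{otherwise.}\end{cases}$$
In the first case we say that the pair $\{x,y\}$ is \emph{cut}. The number $T_\theta^sf(x,y)$ is the sum of $f$ over a list of pairs, called the \emph{pieces of $\{x,y\}$ at time $s$}.
\end{definition}

Pieces are counted with multiplicity. They form a chain from $2^sx$ to $2^sy$ whose inner points lie in $P_\theta=\{2^j\theta:j\ge0\}$.

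Let $\Q$ be the dense set of strictly preperiodic angles, that is, of rationals with even reduced denominator. For $\theta\in\Q$ the set $P_\theta$ is finite and contains no division point. Hence all pieces of a pair of distinct points of $P_\theta$ are again such pairs. On functions of these pairs $T_\theta$ acts as a nonnegative matrix $A_\theta$, with row sums $1$ or $2$.

\begin{theorem}[\cite{Th,Gao} and \cite{Ti1,DS}]\label{known}
For $\theta\in\Q$, the spectral radius of $A_\theta$ is $e^{h(\theta)}$. The function $h$ extends continuously from the rational angles to $\T$.
\end{theorem}

We write $\lambda(\theta)=e^{h(\theta)}\in[1,2]$ for all $\theta\in\T$.

\subsection{H\"older Exponents and Earlier Results}
\paragraph{Notation.} Let $B(\theta,\delta)=\{x:\|x-\theta\|\le\delta\}$, and set
$$\osc(\theta,\delta)=\max_{B(\theta,\delta)}h-\min_{B(\theta,\delta)}h,\qquad \omega(\delta)=\max_{\|x-y\|\le\delta}|h(x)-h(y)|.$$

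\begin{definition}
The \emph{pointwise H\"older exponent} $\alpha_{\rm pt}(\theta)$ is the supremum of those $l>0$ for which $h(\theta+u)=R(u)+O(|u|^l)$ as $u\to0$, for some polynomial $R$. The \emph{local H\"older exponent} $\alpha_{\rm loc}(\theta)$ is the supremum of those $l\in(0,1]$ for which $h$ is $l$-H\"older on some neighborhood of $\theta$. In both cases $\sup\emptyset=0$.
\end{definition}

Clearly $\alpha_{\rm loc}\le\alpha_{\rm pt}$. For real unimodal maps, Isola and Politi \cite{IP} predicted that the H\"older exponent of the entropy, as a function of the kneading angle, is the entropy divided by $\log2$. Tiozzo \cite{Ti2} proved this for the local exponent outside the plateaus. Carminati and Tiozzo \cite{CT} obtained a similar result for the doubling map with a hole.

For the core entropy on the whole circle, the exponent $\alpha(\theta)$ was proposed by Bruin and Schleicher (see \cite{BS,Jung}). Jung \cite{Jung} found asymptotics with this exponent along sequences converging to rational angles. He also suggested that the graph of $h$ is asymptotically self-similar. Hassler and Schleicher \cite{HS} proved H\"older continuity at angles which are non-recurrent under doubling. These angles form a set of Lebesgue measure zero.

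In \cite{Ti1}, the number $e^{-h}$ is represented as the smallest zero of a power series. A H\"older exponent obtained from such a representation depends on the multiplicity of the zero and on the number of kneading symbols that enter each coefficient. To our knowledge, the conjectured exponent has not been established at general angles.

\subsection{Main Results}
Our first theorem proves the conjecture at every angle, and for both exponents.

\begin{theorem}\label{thm-exp}
For every $\theta\in\T$,
$$\alpha_{\rm pt}(\theta)=\alpha_{\rm loc}(\theta)=\frac{h(\theta)}{\log2}.$$
\end{theorem}

At angles of positive entropy it follows from estimates that hold at all small scales.

\begin{theorem}\label{thm-osc}
Let $h(\theta)>0$. There are $c,C,\delta_0>0$ such that
$$c\Big(\frac{\delta}{\log(1/\delta)}\Big)^{\alpha(\theta)}\le\osc(\theta,\delta)\le C\,\delta^{\alpha(\theta)}\log(1/\delta),\qquad\forall\,\delta\in(0,\delta_0).$$
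The upper bound is uniform on compact subsets of $\{h>0\}$. The lower bound is uniform on compact subsets of $\{h>0\}\setminus\{1/2\}$.
\end{theorem}

The next theorem is the sharp quantitative form of the continuity theorem of \cite{Ti1,DS}.

\begin{theorem}\label{thm-mod}
There are $c,C>0$ such that, for all sufficiently small $\delta$,
$$c\,\frac{(\log\log(1/\delta))^2}{\log(1/\delta)}\le\omega(\delta)\le C\,\frac{(\log\log(1/\delta))^2}{\log(1/\delta)}.$$
\end{theorem}

The lower bound comes from the external angle of the Feigenbaum point. The last theorem gives self-similarity at strictly preperiodic angles. It may be compared with Tan Lei's theorem \cite{Tan} on the Mandelbrot set near Misiurewicz points.

\begin{theorem}\label{thm-sim}
Let $\theta\in\Q$ and $h(\theta)>0$. There exist $\gamma>0$, an integer $Q\ge1$ and a continuous function $\Phi\not\equiv0$ on $\mathbb{R}$ such that
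$$h(\theta+u)=h(\theta)+\Phi(u)+O(|u|^{\alpha(\theta)+\gamma})\quad\text{as }u\to0,\qquad \Phi(2^Qu)=\lambda(\theta)^Q\,\Phi(u).$$
For dyadic $\theta$ one can take $Q=1$.
\end{theorem}

The function $\Phi$ is given by (\ref{Phi}). For example,
$$h(1/2+u)=\log2-2|u|+O(|u|^{1+\gamma}).$$
As another application, let $I\subset\{h>0\}\setminus\{1/2\}$ be a closed interval. Summing the bounds of Theorem \ref{thm-osc} over a grid shows that the graph of $h$ over $I$ has box dimension $2-\min_I\alpha$.

\begin{remark}
By Theorem \ref{thm-exp}, the sets on which $h$ has a prescribed H\"older exponent are the level sets of $h$. We do not compute their Hausdorff dimensions. We also do not claim that the logarithmic factors in Theorem \ref{thm-osc} are optimal.
\end{remark}

We use two known ideas. The first is to regard an eigenvector as a metric in which the dynamics has constant slope, as in \cite{MT} for intervals and \cite{BdC} for trees. The second is to bound a H\"older exponent from above by approximating the point with singularities of known size. This is Lemma 1 of Jaffard \cite{Jaf} for jumps; a version for power-type singularities is Lemma 4.1 of Neuman \cite{Neu}. Here the singularities are cusps at dyadic angles. The main new ingredient is a lower bound for the pairing of left and right eigenvectors that depends only on the entropy. It replaces all assumptions on recurrence.

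Section \ref{sec-eig} treats the eigenvectors of $T_\theta$, and Section \ref{sec-up} gives the upper bound for the oscillation. Section \ref{sec-low} contains the lower bound and the proofs of Theorems \ref{thm-exp} and \ref{thm-osc}. Theorems \ref{thm-mod} and \ref{thm-sim} are proved in Sections \ref{sec-mod} and \ref{sec-sim}. A lemma on close returns is postponed to Section \ref{sec-ret}.

\section{Properties of the Eigenvectors of Thurston's Operator}\label{sec-eig}
By the Perron--Frobenius theorem, $A_\theta$ has nonzero nonnegative right and left eigenvectors for the eigenvalue $\lambda(\theta)$. We first extend a right eigenvector to the whole circle.

\begin{proposition}\label{prop-d}
Let $\theta\in\Q$ and $\lambda=\lambda(\theta)>1$. After multiplication by a constant, every nonzero nonnegative right $\lambda$-eigenvector of $A_\theta$ extends to a pseudometric $d$ on $\T$ such that $T_\theta d=\lambda d$ and
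\begin{itemize}
\item[\bf(a)] $d(\theta,0)=1$, $d(\theta,2\theta)=\lambda-1$ and $d\le2$;
\item[\bf(b)] $d(2x,2y)\le\lambda d(x,y)$ for all $x,y$;
\item[\bf(c)] $d(x,y)\le2(n+1)\lambda^{-n}$ whenever $n\ge1$ and $\|x-y\|<2^{-n}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $f$ be the eigenvector, extended by zero to all other pairs. The function $g=T_\theta f-\lambda f$ vanishes on $P_\theta\times P_\theta$. At any time, at most two pieces of a pair contain a point outside $P_\theta$, so $|T_\theta^sg|\le2\sup|g|$. Hence $\lambda^{-s}T^s_\theta f$ converges uniformly. Its limit $d$ extends the eigenvector and satisfies $T_\theta d=\lambda d$. It is bounded, symmetric, nonnegative, and zero on the diagonal.

Put $D(x,y,z)=d(x,z)-d(x,y)-d(y,z)$. The eigenvalue equation gives
$$\lambda D(x,y,z)=\begin{cases}
D(2x,2y,2z)&\text{if $x,y,z$ lie in one half,}\\
D(\theta,2y,2z)&\text{if $x$ is alone in its half,}\\
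D(2x,2y,\theta)&\text{if $z$ is alone in its half,}\\
D(2x,\theta,2z)-2d(\theta,2y)&\text{if $y$ is alone in its half.}\end{cases}$$
Thus $\lambda\sup D\le\sup D$, so $D\le0$ and $d$ is a pseudometric. The triangle inequality gives $T_\theta d(x,y)\ge d(2x,2y)$, which is (b).

Since $\theta$ and $0$ are separated, $d(\theta,2\theta)=(\lambda-1)d(\theta,0)$. For every $x$,
$$\lambda d(\theta,x)=T_\theta d(\theta,x)\le d(2\theta,\theta)+d(\theta,2x).$$
Taking suprema yields $\sup_xd(\theta,x)=d(\theta,0)$. This number is positive because $d\not\equiv0$. We normalize it to be $1$, and (a) follows.

For (c), let $I$ be the short arc with endpoints $x,y$. For $s<n$ the arc $2^sI$ has length less than $1/2$, so it contains at most one division point. A subarc $[u,v]$ has separated endpoints only if this point lies in $(u,v]$. By induction, the pieces at time $s$ are the endpoint pairs of consecutive subarcs of $2^sI$, and at most one of them is cut. So there are at most $n+1$ pieces at time $n$, and $\lambda^nd(x,y)\le2(n+1)$.
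\end{proof}

\paragraph{Convention.} We call such a $d$ an \emph{eigenmetric} for $\theta$. An \emph{eigenmeasure} for $\theta'\in\Q$ is a nonnegative left $\lambda(\theta')$-eigenvector $m'$ of $A_{\theta'}$ with total mass $1$. We write $\la m',f\ra=\sum m'(\{x,y\})f(x,y)$, so that $\la m',T_{\theta'}f\ra=\lambda(\theta')\la m',f\ra$. When two angles $\theta,\theta'$ are compared, we put $\lambda=\lambda(\theta)$ and $\lambda'=\lambda(\theta')$.

\medskip
The two eigenvalue equations give the identity
\begin{equation}\label{id}
(\lambda'-\lambda)\la m',d\ra=\la m',T_{\theta'}d-T_\theta d\ra .
\end{equation}
The next lemma controls its right-hand side.

\begin{lemma}\label{lem-pert}
Let $I$ be the short closed arc with endpoints $\theta,\theta'$.
\begin{itemize}
\item[\bf(a)] If $2x,2y\notin I$, then $x,y$ are $\theta$-separated if and only if they are $\theta'$-separated.
\item[\bf(b)] If the $d$-diameter of $I$ is at most $\eta$, then $|T_{\theta'}d-T_\theta d|\le2\eta$.
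\end{itemize}
\end{lemma}

\begin{proof}
In (a), the division points meet neither $x$ nor $y$ as the angle moves along $I$.

For (b), the difference is zero if the pair is separated for neither angle. It is at most $2d(\theta,\theta')$ if the pair is separated for both. Suppose it is separated for exactly one angle $\vartheta\in\{\theta,\theta'\}$. By (a) we may assume $2x\in I$. Then
$$0\le d(2x,\vartheta)+d(\vartheta,2y)-d(2x,2y)\le2d(2x,\vartheta)\le2\eta. \qedhere$$
\end{proof}

\section{Upper Bound for the Oscillation}\label{sec-up}
In this section we prove the following estimate.

\begin{proposition}\label{prop-up}
There is an absolute constant $C_*$ such that, whenever $h(\theta)>0$, $n\ge1$ and $\|\theta-\theta'\|<2^{-n}$,
$$h(\theta')-h(\theta)\le n\exp\Big(C_*\log^2\frac{2}{h(\theta)}-nh(\theta)\Big).$$
\end{proposition}

In view of (\ref{id}), we need a lower bound for $\la m',d\ra$.

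\paragraph{Notation.} Fix $\theta\in\Q$ with $\lambda=1+\eps>1$, and an eigenmetric $d$ for $\theta$. Let $q$ be the least integer with $\lambda^q\ge2+\eps/2$, and let
$$\kappa=(\eps/80)^{1+\log_2(6/\eps)}.$$
Since $\eps\le1$ and $1+(q-1)\eps\le\lambda^{q-1}<2+\eps/2$, we have
\begin{equation}\label{q}
2\le q\le3/\eps,\qquad\text{and}\qquad \lambda^p\le3,\quad\lambda^{p-1}\le2-3\eps/4\quad\text{for }p<q.
\end{equation}

The following lemma says that the orbit of $\theta$ cannot return close to $\theta$ until the accumulated expansion exceeds $2$. It is proved in Section \ref{sec-ret}.

\begin{lemma}\label{lem-ret}
For $1\le j<q$ we have $d(\theta,2^j\theta)\ge\kappa$.
\end{lemma}

\begin{lemma}\label{lem-pair}
Let $\theta'\in\Q$ satisfy $\lambda'\ge\lambda$ and $d(\theta,\theta')\le\kappa/8$. Then every eigenmeasure $m'$ for $\theta'$ satisfies
$$\la m',d\ra\ge\kappa\eps^2/30.$$
\end{lemma}

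\begin{proof}
By Lemma \ref{lem-ret}, Proposition \ref{prop-d}(b) and (\ref{q}),
\begin{equation}\label{long}
d(\theta',2^j\theta')\ge\kappa-4d(\theta,\theta')\ge\kappa/2,\qquad1\le j<q.
\end{equation}
Follow a pair for $q$ steps of $T_{\theta'}$. The final number of pieces is one more than the number of cuts. Every cut after the first acts on a piece with an endpoint created by an earlier cut. If the earlier cut took place $j$ steps before, then $1\le j<q$, and the new cut creates the piece $\{\theta',2^j\theta'\}$. By (\ref{long}),
$$T_{\theta'}^q1\le2+\frac2\kappa\sum_{s=1}^qT^s_{\theta'}d .$$
Pairing with $m'$ gives $(\lambda')^q\le2+(2q/\kappa)(\lambda')^q\la m',d\ra$. Since $(\lambda')^q\ge2+\eps/2$, we obtain
$$\la m',d\ra\ge\frac{\kappa}{2q}\Big(1-\frac{2}{2+\eps/2}\Big)\ge\frac{\kappa\eps}{6}\cdot\frac\eps5. \qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-up}]
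By continuity we may assume $\theta,\theta'\in\Q$. We may also assume $\lambda'\ge\lambda$. By Proposition \ref{prop-d}(c), the arc between the two angles has $d$-diameter at most $\eta=4n\lambda^{-n}$. If $\eta\le\kappa/8$, then (\ref{id}) and Lemmas \ref{lem-pert} and \ref{lem-pair} give
$$\lambda'-\lambda\le\frac{60\eta}{\kappa\eps^2}.$$
If $\eta>\kappa/8$, the same bound holds because $\lambda'-\lambda\le1$. It remains to use $h(\theta')-h(\theta)\le\lambda'-\lambda$, the inequality $\eps\ge h(\theta)$, and the definition of $\kappa$.
\end{proof}

\section{Lower Bound for the Oscillation and Proof of Theorems \ref{thm-exp} and \ref{thm-osc}}\label{sec-low}
We show that $h$ has a cusp at every dyadic angle, and we control the scale below which the cusp is visible.

A dyadic angle of \emph{order} $n\ge1$ is a number $\zeta=k/2^n\in(0,1)$ with $k$ odd. All points of $P_\zeta$ are mapped to $0$ by $n$ doublings. Since pieces consist of distinct points, every pair of distinct points of $P_\zeta$ is cut within $n$ steps. So $A_\zeta^n$ has row sums at least $2$, and
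\begin{equation}\label{dy}
h(\zeta)\ge(\log2)/n.
\end{equation}
We call $(\zeta,N)$ \emph{admissible} if $N\ge n$ is an integer and
\begin{equation}\label{adm}
\|2^j\zeta-\zeta\|>2^{j-N},\qquad1\le j<n.
\end{equation}

\begin{lemma}\label{lem-cusp}
Let $(\zeta,N)$ be admissible and let $\zeta_N=\zeta/(1-2^{-N-1})$. Then $0<\zeta_N-\zeta<2^{-N-1}$ and
$$\lambda(\zeta)-\lambda(\zeta_N)\ge(\lambda(\zeta)-1)\,\lambda(\zeta)^{-N-1}.$$
\end{lemma}

\begin{proof}
We have $\zeta_N<1$ and $\zeta_N-\zeta=2^{-N-1}\zeta_N$. This gives the first assertion, and shows that $2^{N+1}\zeta_N=\zeta_N$ in $\T$.

The second assertion is trivial if $\lambda(\zeta_N)=1$. Otherwise take $\theta\in\Q\cap(\zeta,\zeta_N)$ so close to $\zeta_N$ that $\lambda=\lambda(\theta)>1$. Let $d$ be an eigenmetric for $\theta$, and let halves and division points refer to $\theta$. Define the arcs
$$J_j=2^j\zeta+2^{j-N}\Big[\frac{\theta-1}2,\frac\theta2\Big),\qquad0\le j\le N.$$
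Doubling maps $J_j$ onto $J_{j+1}$, and $J_N=C_0$. Since $\theta<\zeta_N$, we have $[\zeta,\theta]\subset J_0$.

Moreover, $\theta\notin J_j$ for $1\le j\le N$. For $j\ge n$ this holds because $J_j\subset C_0$. For $j<n$, the inclusion $\theta\in J_j$ would give $\|2^j\zeta-\zeta\|\le2^{j-N-1}+2^{-N-1}$, contrary to (\ref{adm}). It follows that for $j<N$ the arc $J_j$ contains no division point, and so lies in one half.

Put $\beta=1-d(\theta,2^{N+1}\theta)$. We claim that
\begin{equation}\label{height}
d(z,2^j\zeta)-d(z,2^j\theta)=\beta\lambda^{j-N-1},\qquad\forall z\notin J_j,\quad0\le j\le N.
\end{equation}
For $j=N$ the point $z$ is separated from both $2^N\zeta=0$ and $2^N\theta$. The claim then follows from $T_\theta d=\lambda d$ and $d(\theta,0)=1$. For $j<N$ the left-hand side equals
$$\lambda^{-1}\big[d(z',2^{j+1}\zeta)-d(z',2^{j+1}\theta)\big],$$
where $z'=2z$ if $z$ lies in the same half as $J_j$, and $z'=\theta$ otherwise. In both cases $z'\notin J_{j+1}$; in the first case we use that doubling is injective on each half. So (\ref{height}) follows by downward induction.

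If $x\in P_\zeta$, then $2x$ is a multiple of $2^{1-n}$. Hence $\|2x-\zeta\|\ge2^{-n}$ and $2x\notin J_0$. By Lemma \ref{lem-pert}(a) and (\ref{height}) with $j=0$, the function $T_\zeta d-T_\theta d$ equals $2\beta\lambda^{-N-1}$ on the $\zeta$-separated pairs of $P_\zeta$, and vanishes on its other pairs.

Let $m'$ be an eigenmeasure for $\zeta$. The separated pairs have mass $\la m',T_\zeta1-1\ra=\lambda(\zeta)-1$. Thus (\ref{id}) becomes
$$(\lambda(\zeta)-\lambda)\la m',d\ra=2\beta(\lambda(\zeta)-1)\lambda^{-N-1}.$$
By Proposition \ref{prop-d}(c), $\beta\to1$ as $\theta\uparrow\zeta_N$. By (\ref{dy}) the right-hand side is eventually positive, so $\lambda<\lambda(\zeta)$. We use $\la m',d\ra\le2$ and pass to the limit.
\end{proof}

Next we show that admissible cusps occur near a given angle at every scale.

\begin{lemma}\label{lem-app}
Let $K\subset\T\setminus\{1/2\}$ be compact. There are $c,\delta_0>0$ such that for all $\theta\in K$ and $\delta\in(0,\delta_0)$, some admissible $(\zeta,N)$ satisfies
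$$\|\zeta-\theta\|\le\delta/2,\qquad c\,\delta/\log(1/\delta)\le2^{-N}\le\delta.$$
\end{lemma}

\begin{proof}
Fix an integer $b\ge7$ with $2^{1-b}<\operatorname{dist}(K,1/2)$, and let $\delta<2^{-b}$. Let $n$ be the least positive integer with $\delta2^{n-3}>n+1$, and put $N=n+b$. The required bounds on $2^{-N}$ follow from this choice. We look for $\zeta=k/2^n\in B(\theta,\delta/2)$ with $k$ odd.

Suppose that (\ref{adm}) fails for some $j$ with $n-4\le j<n$. Then $2^j\zeta$ is a dyadic angle of order at most $4$ within $2^{1-b}$ of $\theta$. There is at most one such angle $\xi$, and $\xi\ne1/2$. If it exists, its orbit contains exactly one of $1/4$ and $3/4$. We fix $k$ modulo $4$ so that $2^{n-2}\zeta$ is the other one. The orbit of $\zeta$ then avoids $\xi$. If $\xi$ does not exist, we take $k\equiv1\pmod4$. In either case (\ref{adm}) holds for $n-4\le j<n$, and at least $\delta2^{n-2}-1$ candidates for $\zeta$ remain.

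Suppose that (\ref{adm}) fails for some $j\le n-5$. Then $\zeta$ lies within $2^{1-N}$ of a multiple of $1/(2^j-1)$. This multiple belongs to $B(\theta,\delta)$, which contains at most $2^{j+1}\delta+1$ of them. Each excludes at most one candidate. Summing over $j$, at most $\delta2^{n-3}+n$ candidates are excluded. By the choice of $n$, at least one is left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-osc}]
Let $\theta$ range over a compact subset of $\{h>0\}$. Choose $n$ with $2^{-n-1}\le2\delta<2^{-n}$, and let $h_-=\min_{B(\theta,\delta)}h$. By uniform continuity, $h_-\ge h(\theta)/2$ for small $\delta$. Proposition \ref{prop-up}, applied at a point where the minimum is attained, gives $\osc(\theta,\delta)\le Cne^{-nh_-}$. In particular,
\begin{equation}\label{freeze}
\osc(\theta,\delta)\log(1/\delta)\to0\quad\text{as }\delta\to0,
\end{equation}
uniformly in $\theta$. Hence $e^{-nh_-}\le2e^{-nh(\theta)}\le8\delta^{\alpha(\theta)}$ for small $\delta$. This proves the upper bound.

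For $\theta\ne1/2$, take $(\zeta,N)$ from Lemma \ref{lem-app}. For $\theta=1/2$, take $\zeta=1/2$ and the least $N\geq 1$ with $2^{-N}\le\delta$; condition (\ref{adm}) is then empty. In both cases $\zeta,\zeta_N\in B(\theta,\delta)$ and $N=O(\log(1/\delta))$. By Lemma \ref{lem-cusp} and (\ref{freeze}),
$$\osc(\theta,\delta)\ge\tfrac12\big(\lambda(\zeta)-\lambda(\zeta_N)\big)\ge c_1e^{-Nh(\zeta)}\ge c_2(2^{-N})^{\alpha(\theta)}.$$
This is the lower bound, with the stated uniformity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exp}]
For every $n$ there is a dyadic angle of order $n$ in $B(\theta,2^{-n})$. If $h(\theta)=0$, then (\ref{dy}) gives $\osc(\theta,2^{-n})\ge(\log2)/n$, so both exponents vanish.

Let $h(\theta)>0$. The uniform upper bound in Theorem \ref{thm-osc} and the continuity of $\alpha$ give $\alpha_{\rm loc}(\theta)\ge\alpha(\theta)$. Suppose that $\alpha_{\rm pt}(\theta)>\alpha(\theta)$. We claim that $\osc(\theta,\delta)=O(\delta^l)$ for some $l>\alpha(\theta)$. This is clear if $\alpha(\theta)<1$. If $\alpha(\theta)=1$, then $\theta$ is a maximum of $h$, so the approximating polynomial has no linear term and the claim holds again. The claim contradicts the lower bound in Theorem \ref{thm-osc}.
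\end{proof}

\section{Proof of Theorem \ref{thm-mod}}\label{sec-mod}
\paragraph{The upper bound.}
Put $t_n=(C_*+1)(\log n)^2/n$. For large $n$, the right-hand side in Proposition \ref{prop-up} is at most $1/n$ whenever $h(\theta)\ge t_n$. Let $\|\theta-\theta'\|<2^{-n}$. If $h(\theta)<t_n<h(\theta')$, we apply the proposition at an intermediate angle where $h=t_n$. In all cases $h(\theta')-h(\theta)\le t_n+1/n$, which gives the upper bound.

\paragraph{The lower bound.}
Define the kneading symbols $\nu_j(\theta)\in\{0,1\}$, $j\ge1$, by $2^{j-1}\theta\in C_{\nu_j(\theta)}$. As $\theta$ varies, $\nu_j$ can change only at solutions of $2^j\theta=\theta$.

Let $\tau=0.0110100110010110\ldots$ be the number whose binary digits form the Thue--Morse sequence. This sequence contains no block repeated three times in a row. We also use the following classical facts on period doubling (see \cite{Dou,MT}). The angle $\tau$ is the limit of external angles of the period-doubling cascade. These have zero entropy, so $h(\tau)=0$. Moreover, $\nu_j(\tau)=1$ exactly when the $2$-adic valuation of $j$ is even.

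Let $n=4^k$ with $k$ large, and let $\zeta\in B(\tau,2^{-n})$ be dyadic of order $n$. Since $\tau$ has no three equal consecutive digits, all points of $B(\tau,2^{-n})$ share its first $n-3$ digits. Hence this ball contains no periodic angle of period at most $(n-3)/3$. It follows that $\nu_j(\zeta)=\nu_j(\tau)$ for $j\le2^k$.

Consider the pairs $e_i=\{\zeta,2^{2^i}\zeta\}$ under $T_\zeta$. For $0\le i<k$, the symbols $\nu_j$ and $\nu_{j+2^i}$ agree for $j<2^i$ and differ for $j=2^i$. Therefore the pieces of $e_i$ at time $2^i$ are $e_i$ and $e_{i+1}$.

Choose integers $a_0,\dots,a_{k-1}\in[1,2^k]$. Starting from $e_0$, follow at each level $i$ the piece $e_i$ for $a_i-1$ rounds, and then the piece $e_{i+1}$. This takes $\sum_ia_i2^i<n$ steps. Different choices lead to different pieces, counted with multiplicity. So $e_0$ has at least $2^{k^2}$ pieces at time $n$.

Every pair of distinct points of $P_\zeta$ has a piece containing $0$ at time $n$. This piece is cut within $n$ further steps, which creates $\{0,\zeta\}$. The pieces of $\{0,\zeta\}$ at time $1$ are $\{0,\zeta\}$ and $e_0$. Thus every such pair has $e_0$ among its pieces at time $2n+1$.

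We conclude that the diagonal entry of $A_\zeta^{3n+1}$ at $e_0$ is at least $2^{k^2}$. Hence
$$\omega(2^{-n})\ge h(\zeta)-h(\tau)\ge\frac{k^2\log2}{3n+1}\ge c\,\frac{(\log n)^2}{n},\qquad n=4^k.$$
Since $\omega$ is monotone, the lower bound follows for all small $\delta$. \qed

\section{Proof of Theorem \ref{thm-sim}}\label{sec-sim}
Fix $\theta\in\Q$ with $\lambda>1$, an eigenmetric $d$ and an eigenmeasure $m$ for $\theta$. Write $\alpha=\alpha(\theta)$, $P=P_\theta$ and $P^*=P\setminus\{\theta\}$. The theorem follows from three lemmas.

\begin{lemma}\label{lem-simple}
The eigenvalue $\lambda$ of $A_\theta$ is algebraically simple.
\end{lemma}

\begin{proof}
Call a strongly connected component of the graph of $A_\theta$ \emph{basic} if its spectral radius is $\lambda$. The multiplicity of $\lambda$ is the number of basic components. We use the Frobenius--Victory theorem (see \cite{Sch}): if a basic component can be reached from no other basic component, then there is a nonzero nonnegative right $\lambda$-eigenvector supported on the vertices that lead to it.

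Choose such a component $V_1$, with eigenvector $d_1$. If there is another basic component, we can follow the graph from it to a basic component $V_2\ne V_1$ which leads to no other one. The same theorem, applied to the transpose, gives an eigenmeasure $m_2$ supported on the vertices reachable from $V_2$. Since $V_2$ does not lead to $V_1$, we get $\la m_2,d_1\ra=0$. This contradicts Lemma \ref{lem-pair} with $\theta'=\theta$.
\end{proof}

\begin{lemma}\label{lem-germ}
There are an integer $Q\ge1$ and continuous functions $F_y$ on $\mathbb{R}$, $y\in P^*$, such that $F_y(2^Qu)=\lambda^QF_y(u)$ and
$$d(z,\theta+u)-d(z,\theta)=F_y(u)$$
whenever $\|z-y\|$ and $|u|$ are sufficiently small. For dyadic $\theta$ one can take $Q=1$.
\end{lemma}

\begin{proof}
Let $2^l\theta$ be the last nonperiodic point of the orbit, and let $p$ be the period of the cycle. The points $2^l\theta$ and $2^{l+p}\theta$ are antipodal, so $\nu_{l+1}(\theta)\ne\nu_{l+p+1}(\theta)$. The kneading sequence is thus eventually $p$-periodic but not $p$-periodic. Hence it is not periodic.

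Consequently, for each $y\in P^*$ there is a least $k=k(y)\ge1$ such that $2^{k-1}y$ and $2^{k-1}\theta$ are separated. As $P$ contains no division point, for $z$ near $y$ and $x$ near $\theta$ we have
\begin{equation}\label{split}
d(z,x)=\lambda^{-k}\big[d(2^kz,\theta)+d(\theta,2^kx)\big].
\end{equation}
Let $G_y(u)=d(y+u,\theta)-d(y,\theta)$ and $y^+=2^{k(y)}y\in P^*$. Taking $x=\theta$ in (\ref{split}) gives, for small $u$,
$$G_y(u)=\lambda^{-k(y)}G_{y^+}(2^{k(y)}u).$$
Let $Q$ be a common multiple of the sums of $k(\cdot)$ over the cycles of the map $y\mapsto y^+$. Then $G_y(2^Qu)=\lambda^QG_y(u)$ for small $u$, first on these cycles and then for all $y\in P^*$. For dyadic $\theta$ the only cycle is $\{0\}$, and $k(0)=1$.

By (\ref{split}), we may take $F_y(u)=\lambda^{-k}G_{2^k\theta}(2^ku)$ for small $u$, with $k=k(y)$. We extend $F_y$ to $\mathbb{R}$ by the scaling relation.
\end{proof}

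\paragraph{Notation.} Let $\theta'=\theta+u\in\Q$ with $u\neq0$ small, and let $m'$ be an eigenmeasure for $\theta'$. Below, $\gamma>0$ depends only on $\theta$ and may decrease from line to line. Put $J=\lfloor\frac12\log_2(1/|u|)\rfloor$. A pair is \emph{early} if both of its points belong to $\{2^j\theta':0\le j<J\}$. An early pair lies within $|u|^{1/2}$ of a pair $e$ of points of $P$, where the two points of $e$ may coincide. Fix disjoint symmetric neighborhoods of all these pairs $e$, and let $f_e$ be their indicator functions. We set $m(e)=0$ for diagonal $e$.

\begin{lemma}\label{lem-mass}
The pairs that are not early have $m'$-mass $O(|u|^\gamma)$. Moreover, $\la m',f_e\ra=m(e)+O(|u|^\gamma)$ for every $e$.
\end{lemma}

\begin{proof}
Let $g_i$ be the indicator of $\T\setminus\{2^j\theta':0\le j<i\}$, and let $\tilde g_i(x,y)=g_i(x)+g_i(y)$. For $i\ge1$ we have $g_i(\theta')=0$ and $g_i(2x)\le g_{i-1}(x)$, so $T_{\theta'}\tilde g_i\le\tilde g_{i-1}$. Hence $\la m',\tilde g_J\ra\le2(\lambda')^{-J}$. Theorem \ref{thm-osc} gives $\lambda'-\lambda=O(|u|^\gamma)$, and the first assertion follows.

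Let $\bar A$ be the matrix of $T_\theta$ on all pairs of points of $P$, including diagonal ones. It is the direct sum of $A_\theta$ and a matrix with row sums $1$. By Lemma \ref{lem-simple}, $\lambda$ is a simple eigenvalue of $\bar A$, with left eigenvector $m$.

If an early pair $\{x,y\}$ lies near $e'$, then $T_{\theta'}f_e(x,y)=\bar A(e',e)$, because $P$ contains no division point. So the vector $v(e)=\la m',f_e\ra$ satisfies
$$v\bar A=\lambda v+O(|u|^\gamma),\qquad\sum_ev(e)=1+O(|u|^\gamma).$$
The linear map $v\mapsto(v\bar A-\lambda v,\sum_ev(e))$ is injective and sends $m$ to $(0,1)$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sim}]
Consider an early pair near $e=\{x,y\}$. By Lemma \ref{lem-germ}, the value of $T_{\theta'}d-T_\theta d$ on this pair is $F_{2x}(u)+F_{2y}(u)$ if $e$ is $\theta$-separated, and $0$ otherwise. The scaling relation gives $F_y(u)=O(|u|^\alpha)$.

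On all other pairs the value is $O(|u|^\alpha\log(1/|u|))$, by Lemma \ref{lem-pert}(b) and Proposition \ref{prop-d}(c). Lemma \ref{lem-mass} and Proposition \ref{prop-d}(c) also give $\la m',d\ra=\la m,d\ra+O(|u|^\gamma)$. By Lemma \ref{lem-pair}, $\la m,d\ra>0$. Define
\begin{equation}\label{Phi}
\Phi(u)=\frac1{\lambda\la m,d\ra}\sum_{\{x,y\}\subset P\text{ separated}}m(\{x,y\})\big(F_{2x}(u)+F_{2y}(u)\big).
\end{equation}
From (\ref{id}) and Lemma \ref{lem-mass} we obtain $\lambda'/\lambda=1+\Phi(u)+O(|u|^{\alpha+\gamma})$. Taking logarithms proves the expansion when $\theta+u\in\Q$. By continuity it holds for all small $u$. The lower bound in Theorem \ref{thm-osc} shows that $\Phi\not\equiv0$.
\end{proof}

For $\theta=1/2$ we have $P=\{1/2,0\}$, $\lambda=2$ and $d(x,y)=2\big|\|x\|-\|y\|\big|$. Thus $\Phi(u)=F_0(u)=-2|u|$, which is the example given in the introduction.

\section{Proof of Lemma \ref{lem-ret}}\label{sec-ret}
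We keep the notation of Section \ref{sec-up}. Put $w_0=\theta/2$, $w_j=2^jw_0$ and $r_j=d(w_0,w_j)$. The eigenvalue equation gives
\begin{equation}\label{f1}
d(\theta,2x)=\lambda d(w_0,x),\qquad\forall x\in\T,
\end{equation}
and therefore
\begin{equation}\label{f2}
d(x,y)=d(x,w_0)+d(w_0,y)\qquad\text{if $x,y$ are separated.}
\end{equation}
By (\ref{f1}) and the triangle inequality, for all $x,y$,
\begin{equation}\label{f3}
d(2x,2y)\ge\lambda\big(d(x,w_0)-d(y,w_0)\big)\ge\lambda\big(d(x,y)-2d(y,w_0)\big).
\end{equation}
Proposition \ref{prop-d}(b) and (\ref{q}) give
\begin{equation}\label{f4}
|r_{i+p}-r_i|\le d(w_i,w_{i+p})\le\lambda^ir_p\le3r_p,\qquad0\le i<q,\quad p\ge1.
\end{equation}
Since $d(\theta,2^j\theta)=\lambda r_j$, it suffices to show that $r_j\ge\kappa$ for $1\le j<q$. We first compare one return with all the earlier ones.

\begin{lemma}\label{lem-one}
If $2\le p<q$, then $r_p\ge\frac{\eps}{20}\min_{1\le i<p}r_i$.
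\end{lemma}

\begin{proof}
Let the minimum be $r=r_j$, with $1\le j<p$, and suppose that $r_p<\eps r/20$. Put $D_t=d(w_t,w_{t+j})$. Then $D_0=r$ and $D_t\le\lambda^tr$.

Let $1\le t<p$ with $t+j\ne p$. We have $r_t\ge r$. We also have $r_{t+j}\ge r-3r_p$: this is immediate if $t+j<p$, and follows from (\ref{f4}) if $t+j>p$. If $w_t$ and $w_{t+j}$ were separated, then (\ref{f2}) and (\ref{q}) would give
$$(2-3\eps/20)r<2r-3r_p\le D_t\le\lambda^{p-1}r\le(2-3\eps/4)r,$$
which is impossible. Hence $D_{t+1}=\lambda D_t$ for these $t$.

The same equality holds for $t=0$, by (\ref{f1}). For the remaining time $t=p-j$, (\ref{f3}) gives $D_{t+1}\ge\lambda(D_t-2r_p)$. Therefore
$$D_p\ge\lambda^pr-2\lambda^jr_p\ge(1+\eps)r-6r_p.$$
On the other hand, $D_p\le r_p+r_{p+j}\le r+4r_p$ by (\ref{f4}). Thus $\eps r\le10r_p$, which contradicts our assumption.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-ret}]
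For an integer $M\ge1$, let $\Delta_M=\min\{r_i:1\le i\le M,\ i<q\}$. If $M<p<p'\le2M$ and $p'<q$, then (\ref{f4}) gives
$$\Delta_M\le r_{p'-p}\le r_{p'}+3r_p.$$
So at most one index $p\in(M,2M]$ with $p<q$ satisfies $r_p<\Delta_M/4$. If such an index exists, all earlier $r_i$ with $i\ge1$ are at least $\Delta_M/4$. Lemma \ref{lem-one} then gives $r_p\ge\eps\Delta_M/80$. Hence
$$\Delta_{2M}\ge\frac{\eps}{80}\,\Delta_M.$$
By Proposition \ref{prop-d}(a), $\Delta_1=\eps/\lambda\ge\eps/80$. Take $k=\lceil\log_2q\rceil$. By (\ref{q}), $k\le\log_2(6/\eps)$, and so
$$\min_{1\le j<q}r_j=\Delta_{2^k}\ge(\eps/80)^{k+1}\ge\kappa. \qedhere$$
\end{proof}

\begin{thebibliography}{99}
\bibitem{BdC} M. Baillif and A. de Carvalho. Piecewise linear model for tree maps. \emph{Internat. J. Bifur. Chaos} 11, 2001.
\bibitem{BS} H. Bruin and D. Schleicher. Hausdorff dimension of biaccessible angles for quadratic polynomials. arXiv:1205.2544.
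\bibitem{CT} C. Carminati and G. Tiozzo. The local H\"older exponent for the dimension of invariant subsets of the circle. \emph{Ergodic Theory Dynam. Systems} 37, 2017.
\bibitem{Dou} A. Douady. Algorithms for computing angles in the Mandelbrot set. In \emph{Chaotic Dynamics and Fractals}, Academic Press, 1986.
\bibitem{DS} D. Dudko and D. Schleicher. Core entropy of quadratic polynomials. \emph{Arnold Math. J.} 6, 2020.
\bibitem{Gao} Y. Gao. On Thurston's core entropy algorithm. \emph{Trans. Amer. Math. Soc.} 373, 2020.
\bibitem{HS} M. Hassler and D. Schleicher. H\"older continuity of core entropy for non-recurrent quadratic polynomials. Preprint.
\bibitem{IP} S. Isola and A. Politi. Universal encoding for unimodal maps. \emph{J. Statist. Phys.} 61, 1990.
\bibitem{Jaf} S. Jaffard. Old friends revisited: the multifractal nature of some classical functions. \emph{J. Fourier Anal. Appl.} 3, 1997.
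\bibitem{Jung} W. Jung. Core entropy and biaccessibility of quadratic polynomials. arXiv:1401.4792.
\bibitem{MT} J. Milnor and W. Thurston. On iterated maps of the interval. In \emph{Dynamical Systems}, Lecture Notes in Math. 1342, Springer, 1988.
\bibitem{Neu} E. Neuman. The multifractal nature of Volterra--L\'evy processes. \emph{Stochastic Process. Appl.} 124, 2014.
\bibitem{Sch} H. Schneider. The influence of the marked reduced graph of a nonnegative matrix on the Jordan form and on related properties: a survey. \emph{Linear Algebra Appl.} 84, 1986.
\bibitem{Tan} Tan Lei. Similarity between the Mandelbrot set and Julia sets. \emph{Comm. Math. Phys.} 134, 1990.
\bibitem{Th} W. Thurston, H. Baik, Y. Gao, J. Hubbard, K. Lindsey, Tan Lei and D. Thurston. Degree-$d$-invariant laminations. In \emph{What's Next? The Mathematical Legacy of William P. Thurston}, Princeton University Press, 2020.
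\bibitem{Ti1} G. Tiozzo. Continuity of core entropy of quadratic polynomials. \emph{Invent. Math.} 203, 2016.
\bibitem{Ti2} G. Tiozzo. The local H\"older exponent for the entropy of real unimodal maps. \emph{Sci. China Math.} 61, 2018.
\end{thebibliography}

\end{document}
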